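# Piecemeal depth-first search is 2-competitive: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Dereniowski and Uznański proved that greedily cutting any depth-first traversal of a weighted tree into closed routes of length at most $B$ is within a factor 10 of optimal, both in the number of routes and in their total length. We give a short, self-contained proof based on one counting lemma, and it improves both factors to 2. A separate argument shows that no deterministic online algorithm achieves a factor below 2 for either objective.

## 1. Introduction

### The problem

Let $T$ be a finite tree with root $r$, at least one edge, and positive edge weights. Assume that every vertex is at distance at most $B/2$ from $r$.

A *route* is a walk that starts and ends at $r$. A *strategy* $S$ is a finite collection of routes, each of length at most $B$, that together visit every vertex. We write $|S|$ for the number of its routes, $\xi(S)$ for their total length, and $N_S(v)$ for the number of them that visit $v$.

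*Piecemeal depth-first search* (PDFS) [1] starts from an arbitrary depth-first traversal $(v_0,\dots,v_l)$ of $T$, where $v_0=v_l=r$. Put $j_0=0$. Given $j_{i-1}<l$, let $W_{i,p}$ be the route that goes directly from $r$ to $v_{j_{i-1}}$, follows the traversal until $v_p$, and returns directly to $r$. Let $j_i$ be the largest $p\le l$ for which $W_{i,p}$ has length at most $B$, and put $R_i=W_{i,j_i}$. The process stops when $j_k=l$ and outputs the strategy $P=(R_1,\dots,R_k)$. It can be run online, without knowing the tree in advance.

### Previous results

Das, Dereniowski and Uznański [1, Theorems 1 and 2] proved that every strategy $S$ satisfies
$$|P|\le 10\,|S| \qquad\text{and}\qquad \xi(P)\le 10\,\xi(S).$$
To my knowledge, theirs is the only previous proof of a constant ratio for PDFS. It uses a heavy/light decomposition, an adversarial variant of the algorithm, a perturbation to "skinny" trees, and an induction that splits the cost into five parts. They also state a lower bound of $3/2$ for online algorithms and ask whether PDFS is the best possible one.

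When the tree is known in advance, minimizing the number of routes is the distance-constrained vehicle routing problem on trees. Nagarajan and Ravi [2] gave a 2-approximation. Dufay, Mathieu and Zhou [3] obtained a ratio of about $1.691+\varepsilon$ in pseudo-polynomial time. Both results concern offline algorithms different from PDFS.

### What is new

**Theorem 1.** *For every depth-first traversal and every strategy $S$, the output $P$ of PDFS satisfies:*

- *(a) $|P|\le 2|S|-1$;*
- *(b) $N_P(v)\le 2N_S(v)$ for every vertex $v$;*
- *(c) $\xi(P)\le 2\,\xi(S)$.*

Taking $S$ optimal in (a) and in (c) gives both main theorems of [1], with 2 in place of 10. The whole proof is in Section 2. It uses no outside result and none of the constructions listed above.

Section 3 is an independent supplement. It shows that (a) is exactly tight and that PDFS has the best competitive ratio of any deterministic online algorithm. This answers the question of [1] for deterministic algorithms.

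Two known ideas lie behind the proof. On a star, PDFS is the Next Fit rule for bin packing, whose ratio 2 is classically proved by pairing consecutive bins (see Johnson [4]). The second idea is a bottom-up induction in which a strict inequality between lengths forces one extra route, as in the heavy-cluster lower bound of Nagarajan and Ravi [2]. Their clusters are edge-disjoint, whereas segments of a depth-first traversal share edges. We control this overlap by counting the endpoints of intervals in preorder.

## 2. Proof of Theorem 1

Order the vertices by their first appearance in the traversal (preorder). All intervals $[x,y]$ refer to this order. Let $T_u$ be the set consisting of $u$ and its descendants. Because the traversal is depth-first, **$T_u$ is an interval that starts at $u$.**

For $u\ne r$, let $w(u)$ be the weight of the edge from $u$ to its parent. For an interval $I$, put
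$$L(I)=\sum_{u\neq r:\ T_u\cap I\neq\emptyset}2w(u).$$
This is twice the weight of the union of the paths from $r$ to the vertices of $I$.

### PDFS in terms of intervals

If the step from $v_p$ to $v_{p+1}$ goes upward, then $W_{i,p+1}=W_{i,p}$. So PDFS interrupts the traversal only just before a downward step. Hence the part of the traversal performed by $R_i$ begins by descending to a new vertex $x_i$, which we call the *leader* of $R_i$. This first step is always affordable, because $x_i$ is within distance $B/2$ of $r$.

The leaders $x_1<\dots<x_k$ cut the non-root vertices into consecutive intervals $X_1,\dots,X_k$. The interval $X_i$ starts at $x_i$ and consists of the vertices discovered by $R_i$.

Let $p>j_{i-1}$, and let $y$ be the last vertex discovered by $W_{i,p}$. This route descends once into each non-root proper ancestor of $x_i$, once into each vertex of $[x_i,y]$, and into no other vertex. These are exactly the vertices $u\ne r$ for which $T_u$ meets $[x_i,y]$. A closed walk climbs each edge as often as it descends it, so $W_{i,p}$ has length $L([x_i,y])$. Taking $p=j_i$ and $p=j_i+1$ gives the two facts we need.

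- **(F1)** $R_i$ visits $u\neq r$ if and only if $T_u$ meets $X_i$. In that case it traverses the edge above $u$ exactly twice.
- **(F2)** $L([x_i,x_{i+1}])>B$ for every $i<k$.

### The counting lemma

Fix a strategy $S$, and let $b(v)$ be the number of leaders in $T_v$.

**Lemma.** *Every vertex $v$ satisfies $b(v)<2N_S(v)$.*

*Proof.* By induction from the leaves, assume the inequality for all proper descendants of $v$. Put $q=N_S(v)\ge1$, and suppose that $b(v)\ge 2q$.

The interval $T_v$ then contains $2q$ consecutive leaders. Pair the first with the second, the third with the fourth, and so on. This gives $q$ disjoint intervals $I_1,\dots,I_q\subseteq T_v$, each of the form $[x_i,x_{i+1}]$.

For $u\ne r$, let $c(u)$ be the number of these intervals that meet $T_u$. Let $M(u)$ be the number of routes of $S$ that visit both $u$ and $v$. We claim that $c(u)\le M(u)$.

- If $u$ is $v$ or an ancestor of $v$, then $c(u)=q=M(u)$.
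- If $u$ is a proper descendant of $v$, then $M(u)=N_S(u)$. The interval $T_u$ meets $c(u)$ of our disjoint intervals, so it contains all of their $2c(u)$ endpoints, except possibly the first and the last. These endpoints are leaders, so
$$2c(u)-2\le b(u)<2N_S(u).$$
Since $c(u)$ and $N_S(u)$ are integers, $c(u)\le N_S(u)=M(u)$.
- Otherwise $T_u$ is disjoint from $T_v$, and $c(u)=0$.

The $q$ routes of $S$ that visit $v$ have total length at most $qB$. Together they traverse the edge above each $u\neq r$ at least $2M(u)$ times. With (F2), this gives
$$qB<\sum_{j=1}^q L(I_j)=\sum_{u\ne r}2w(u)\,c(u)\le\sum_{u\neq r}2w(u)\,M(u)\le qB,$$
a contradiction. ∎

### Deducing the theorem

**(a)** The lemma at the root gives $|P|=b(r)\le 2N_S(r)-1=2|S|-1$.

**(b)** The case $v=r$ follows from (a). For $v\ne r$, (F1) says that $N_P(v)$ is the number of intervals $X_i$ that meet $T_v$. Each of them, except possibly the first, has its leader in $T_v$. Hence $N_P(v)\le b(v)+1\le 2N_S(v)$.

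**(c)** By (F1) and (b),
$$\xi(P)=\sum_{u\neq r}2w(u)N_P(u)\le 2\sum_{u\ne r}2w(u)N_S(u)\le 2\,\xi(S).$$

This proves Theorem 1. ∎

## 3. The factor 2 is optimal

Part (a) is tight for every value $m$ of the optimum. Take $B=2$ and a star, rooted at its center, whose $2m-1$ edges have weights
$$\tfrac1m,\ 1,\ \tfrac1m,\ 1,\ \dots,\ 1,\ \tfrac1m$$
in traversal order. PDFS uses one route per edge. The optimum is $m$, attained by covering the $m$ edges of weight $1/m$ with a single route.

We now consider arbitrary online algorithms. The robot knows $B$ and remembers everything it has seen. On reaching a vertex, it learns the incident edges and their weights. It must produce a strategy on every tree of height at most $B/2$.

**Theorem 2.** *For every $\varepsilon>0$ there is a budget $B$ with the following property. For every deterministic online algorithm there are trees, with arbitrarily large optimum for both objectives, on which its output $A$ satisfies*
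$$|A|\ge(2-\varepsilon)|S|\qquad\text{and}\qquad \xi(A)\ge(2-\varepsilon)\,\xi(S)$$
*for some strategy $S$.*

*Proof.* Fix integers $m\ge2$ and $n\ge 1$, and put $B=2(m^3+m^2)$. Join the root to a vertex $h$ by an edge of weight $m^3$. From $h$ hang $n$ paths, called *legs*. The first edge of each leg has weight $m$, and any further edges have weight 1.

A route of length at most $B$ covers edges of total weight at most $m^2$ below $h$, so it enters at most $m$ legs. Conversely, one such route can cover any set of legs of total length at most $m^2$.

*The adversary.* A route *opens* a leg if it is the first route to enter that leg. The lengths of the legs are decided as follows.

- The first leg that a route opens is *short*: it ends after its first edge.
- Every other leg that the route opens is *long*. While the route lasts, each vertex it reaches on that leg shows one more unit edge. When the route ends, the unvisited endpoint of the last such edge is declared a leaf.

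A route that opens a long leg has already covered a short one. So it can go at most $m^2-m$ deep into the long leg and still return. (If it went one step deeper, we could end all legs at once and obtain a legal tree on which the algorithm exceeds its budget.) Thus every leg has length at most $m^2$, and the final tree has height at most $B/2$. The algorithm is deterministic, so it behaves identically when this tree is fixed in advance.

*Each long leg is paid for twice.* Let $k\ge n/m$ be the number of routes of $A$ that reach $h$. For each such route $R$, let $G_R$ be the set of long legs that $R$ opens or whose leaf $R$ visits. Each long leg belongs to at least two of these $k$ sets, because the route that opens it does not visit its leaf.

The legs in $G_R$ have total length at most $m^2$. Indeed, $R$ covers them entirely, except for one unit edge on each of the at most $m$ long legs that it opens. If it opens any long leg, it also covers a short leg of length $m$, which is not in $G_R$ and makes up for the missing edges.

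*Halving the number of routes.* We group the sets by type, as is standard in bin packing (compare [5]). The *type* of $G_R$ is the multiset of the lengths of its legs. These lengths are positive integers with sum at most $m^2$, so the number of types is at most some constant $C$ depending only on $m$.

If a type occurs $t$ times, take $\lceil t/2\rceil$ copies of it, and regard each entry of each copy as a slot for one leg of that length. There are at most $k/2+C$ copies in all. Each long leg occurred at least twice, so for every length there are at least as many slots as long legs of that length. Assign the long legs to distinct slots of their own length, and cover the legs assigned to each copy by one route.

There are at most $k$ short legs, and they can be covered $m$ at a time. We obtain a strategy $S$ with
$$|S|\le \frac k2+\frac km+C+1,\qquad \xi(S)\le B\,|S|.$$
On the other hand, $|A|\ge k$ and $\xi(A)\ge 2m^3k=\frac{m}{m+1}Bk$. So both $|A|/|S|$ and $\xi(A)/\xi(S)$ are at least
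$$\frac{m}{m+1}\left(\frac12+\frac1m+\frac{C+1}{k}\right)^{-1}.$$
Since $k\ge n/m$, this exceeds $2-\varepsilon$ if we choose first $m$ and then $n$ sufficiently large. Finally, every strategy has at least $n/m$ routes through $h$, so both optima tend to infinity with $n$. ∎

Theorems 1 and 2 together show that the optimal deterministic competitive ratio is exactly 2 for both objectives, and that PDFS attains it.
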